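# Power-gated digitisation: one- and two-bit $\mathcal F$-statistic searches below the rate–distortion penalty

Claude

*Autonomous unpublished manuscript*

## Abstract

Storing interferometer data at one or two bits per sample eases the memory demands of continuous gravitational wave searches. Clearwater et al. (2024) found that a signal must then be about 24 or 6.4 per cent stronger to be detected by the $\mathcal F$-statistic. An ideal vector quantiser with minimum mean-square error would lower these penalties to 15.5 and 3.3 per cent. It is shown here that narrowband signals permit smaller penalties, if the bits are spent on the sub-bands with the most measured power. Non-asymptotic error bounds in Gaussian noise are derived for a digitiser that does so in linear time. For a 48-hr search at a known sky position, and signals contained in a sub-band, the penalties are at most 2.5 and 1.0 per cent. For a representative all-sky search they are at most 8.3 and 3.1 per cent. It is also proved that allocating bits by sub-band power is asymptotically optimal among all digitisers and all detection statistics, when the waveform within each sub-band is arbitrary. For signals in one sub-band, the optimal penalty solves an explicit equation.

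## 1. Introduction

Rotating neutron stars are expected to emit long-lived, nearly monochromatic gravitational waves. Coherent searches for them commonly use the maximum-likelihood matched filter known as the $\mathcal F$-statistic (Jaranowski et al. 1998). A wide search reads the same data for many templates, so it helps to make the data small enough to stay in memory.

Clearwater et al. (2024) proposed digitising each sample to one or two bits. In Monte-Carlo simulations, the amplitude needed for 90 per cent detection probability rose by about 24 and 6.4 per cent respectively. These values agree with the classical efficiencies $2/\pi$ and $0.8825$ of sample-by-sample digitisation (Van Vleck & Middleton 1966; Max 1960).

Encoding many samples together does better. A random spherical code with $R$ bits per sample acts like additive Gaussian noise of relative variance $1/(4^R-1)$ (Kipnis & Reeves 2021). The detectable amplitude then grows by the factor

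$$B_{\rm RD}=(1-4^{-R})^{-1/2},\tag{1}$$

that is, by 15.5 per cent at one bit and 3.3 per cent at two bits. Such a code attains Shannon's rate–distortion bound. Recent practical vector quantisers (Zandieh et al. 2025; Ann et al. 2026) are subject to the same bound, so further work on mean-square error cannot improve on equation (1).

In this paper we improve on it by using the narrow bandwidth of the signal. A signal near threshold adds a little power to its own sub-band. The excess is too small for a detection, but it indicates where precision is needed.

Discarding uninformative data is an established idea. It appears in censoring sensors (Rago et al. 1996), Hough peak maps (Astone et al. 2014) and distributed sparse estimation (Amiraz et al. 2021). It is also known that minimum distortion need not give the best inference (Gupta & Hero 2003; Weiss 2026). Our contributions are a finite-size guarantee for a coherent search that falls below equation (1), and a matching asymptotic limit for arbitrary digitisers. The limit concerns detection probability at small false alarm probability, which bounds on Fisher information (Barnes et al. 2020) do not directly control.

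Section 2 defines the problem. Section 3 describes the digitiser and bounds its storage cost and error probabilities. Section 4 evaluates the bounds for 48-hr searches. Section 5 gives the optimal trade-off between storage and sensitivity. Longer proofs are in the appendices. All results are analytic.

## 2. Digitisation at a given bit rate

We consider one detector with stationary Gaussian noise of known spectrum. The real and imaginary parts of the whitened Fourier coefficients of the whole observation form a vector

$$x=h+w,\qquad w\sim N(0,I),$$

where $h$ is the signal and $\lambda=|h|^2$ is its squared signal-to-noise ratio. There are as many real coefficients as Nyquist-rate time samples, so bits per sample means the same in both domains.

We split $x$ into $n$ consecutive *cells* $x_j\in\mathbb R^d$, each of $d/2$ frequency bins. We write $E_j=|x_j|^2$ for the cell energies and $\lambda_j=|h_j|^2$. A *window* is a pair of adjacent cells. Windows overlap, so any $d/2$ consecutive bins lie in some window.

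A template is a four-dimensional subspace, spanned by the waveforms with given frequency evolution and sky position. If $P$ is the orthogonal projector onto it, then $2\mathcal F=|Px|^2$. Let $C_k(\,\cdot\,;\lambda)$ be the non-central chi-squared distribution function with $k$ degrees of freedom. The threshold $c=2\mathcal F_c$ and the full-precision sensitivity $\lambda_0$ satisfy

$$\alpha=(1+c/2)e^{-c/2},\qquad \beta=C_4(c;\lambda_0),\tag{2}$$

where $\alpha$ is the false alarm probability per template and $\beta$ is the false dismissal probability.

A *digitiser* maps $x$ to a prefix-free bit string. It may use random numbers that are independent of the data and shared with the reader of the file. Its *rate* $R$ is the mean string length in noise, divided by $nd$.

One digitiser must serve every signal in the class being searched. It has *penalty* at most $B$ if every such signal with $\lambda\ge B^2\lambda_0$ is detected with probability at least $1-\beta$, at false alarm probability at most $\alpha$. The percentages we quote are $B-1$.

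We use one result from coding theory (Li & El Gamal 2018, Section III). For any random pair $(X,Y)$ with finite mutual information $I$, measured in bits, an encoder that sees $X$ can enable a decoder to generate $Y$ with exactly the prescribed conditional law. With shared random numbers, the mean message length need not exceed

$$I+\log_2(I+1)+5.\tag{3}$$

## 3. Power-gated $\mathcal F$-statistic searches

### 3.1. Digitisation scheme

The scheme has an energy threshold $\tau$ and an error variance $v$.

1. Call a window *loud* if its energy exceeds $\tau$.
2. Keep each cell that belongs to a loud window, and discard the others. Record the decision with one bit per cell.
3. Store the kept samples as $y=x+e$, using one of the two quantisers below.

The *scalar quantiser* uses subtractive dither. Put $\Delta=(12v)^{1/2}$. For each sample, draw a shared random number $U$ uniformly from $[-\Delta/2,\Delta/2]$, store the integer $k$ nearest to $(x+U)/\Delta$, and reconstruct $y=k\Delta-U$. The errors are independent, uniform with variance $v$, and independent of $x$ (Schuchman 1964; Zamir & Feder 1992). The integers are arithmetic coded with probabilities proportional to $\exp[-y^2/(2+2v)]$. After the Fourier transform, encoding and decoding take linear time.

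The *ideal quantiser* produces independent Gaussian errors of variance $v$ by means of equation (3). It is not computationally efficient. We include it because it is the direct counterpart of equation (1).

The search computes

$$2\hat{\mathcal F}=|Py|^2/(1+v)$$

if every cell occupied by the template has been kept, and sets $\hat{\mathcal F}=0$ otherwise. It reports a detection when $2\hat{\mathcal F}>\hat c$.

### 3.2. Storage cost and error probabilities

Define

$$q=1-C_{2d}(\tau;0)^2-\frac{[\tau\,C_{2d}'(\tau;0)]^2}{2d},\tag{4}$$

where the prime denotes the density. For the ideal quantiser, set $\xi=1$, $\hat c=c$ and $\epsilon=0$. For the scalar quantiser, assume $v\le1/4$ and set

$$\xi=1.425,\qquad \hat c=c+4(1+2/c)\ln(1+v),\qquad \epsilon=0.3v^2 .$$

**Theorem 1.** *The rate of the power-gated digitiser satisfies*

$$R\le\frac q2\log_2\!\left[\xi\left(1+\frac1v\right)\right]+\frac{0.52}{\sqrt d}+\frac1d+O\!\left(\frac{\log nd}{nd}\right).\tag{5}$$

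*For every template contained in a window, the false alarm probability is at most $\alpha$. Every signal in that template is dismissed with probability at most $\beta_{\rm gate}+\beta_{\mathcal F}$, where*

$$\beta_{\rm gate}=C_{2d}(\tau;\lambda),\qquad \beta_{\mathcal F}=C_4\!\left(\hat c;\frac{\lambda}{1+v}\right)+\epsilon .\tag{6}$$

*Proof.* We first show that, in noise, a cell is kept with probability at most $q$. Given $E_j$, the two windows containing an interior cell $j$ are independent. Each is quiet with probability $G=C_d(\tau-E_j;0)$. By the Cauchy–Schwarz inequality, the cell is discarded with probability

$$\mathbb E G^2\ge(\mathbb EG)^2+\frac{\mathrm{Cov}(G,E_j)^2}{\mathrm{Var}\,E_j}.$$

Here $\mathbb EG=C_{2d}(\tau;0)$ and $\mathrm{Var}\,E_j=2d$. Writing $S=E_j+E_{j+1}$, symmetry and integration by parts give

$$\mathrm{Cov}(G,E_j)=\tfrac12\mathbb E[(S-2d)\mathbf 1_{S\le\tau}]=-\tau C'_{2d}(\tau;0).$$

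This proves the claim. An end cell is kept less often than an interior one.

Next we count bits. For the ideal quantiser, the mutual information is at most one bit per cell plus the expected sum, over kept samples, of the relative entropy of $N(x,v)$ from $N(0,1+v)$. In nats, this relative entropy is

$$\tfrac12\ln(1+1/v)+\frac{x^2-1}{2(1+v)}.\tag{7}$$

For the scalar quantiser, Poisson summation bounds the normalising sum of the coding probabilities by $\vartheta[2\pi(1+v)]^{1/2}/\Delta$, where

$$\vartheta=1+2\sum_{m\ge1}e^{-\pi^2m^2(1+1/v)/6}<1.00054 .$$

Since $\mathbb E(y^2\mid x)=x^2+v$, the mean cost of a kept sample is at most expression (7) plus $\frac12\ln(\pi e\vartheta^2/6)$. The extra term is less than $\frac12\ln1.425$.

It remains to sum the last term of expression (7) over kept cells. The Cauchy–Schwarz inequality gives $\mathbb E[(E_j-d)\mathbf 1_{\rm kept}]\le\frac12\sqrt{2d}$. This contributes at most $(\sqrt{8d}\ln2)^{-1}<0.52/\sqrt d$ bits per sample. The last term of equation (5) comes from equation (3), or from terminating the arithmetic code.

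For the error probabilities, imagine that $y=x+e$ is formed in every cell, kept or not. Gating can only remove threshold crossings. It leaves the template untouched whenever the template's window is loud, and with a signal present that window is quiet with probability $\beta_{\rm gate}$. It therefore suffices to bound the two error probabilities of the ungated statistic by $\alpha$ and $\beta_{\mathcal F}$.

With Gaussian errors, that statistic is exactly $\chi^2_4$ with non-centrality $\lambda/(1+v)$, and both bounds follow. Uniform errors are treated in Appendix A. ∎

For the scalar quantiser, the costs of cells more than two places apart are independent. The file size therefore fluctuates by a fraction $O(n^{-1/2})$, and the mean rate determines the memory needed for a wide band.

## 4. Performance with Gaussian noise

### 4.1. Signal bandwidth

Following Clearwater et al. (2024), we take $T_{\rm obs}=48$ hr, a signal frequency of 317.2 Hz, $|\dot f|\le2\times10^{-11}\,{\rm Hz\,s^{-1}}$ and $\beta=0.1$. A change of $1\,{\rm m\,s^{-1}}$ in line-of-sight velocity moves the signal by 0.183 bins of width $1/T_{\rm obs}$. The sidereal amplitude sidebands span eight bins, and spin down adds at most 0.6 bins. We consider three cases.

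*Case I: known sky position.* This is the search simulated by Clearwater et al., with $c=40.96$ and hence $\lambda_0=55.7$. Before taking the Fourier transform, we resample the data to barycentric time $t_b$ and weight them by $(dt/dt_b)^{1/2}$. This operation preserves white noise and removes the Doppler shift. We choose $d=64$, which accommodates signals 32 bins wide, including spin down up to $7\times10^{-10}\,{\rm Hz\,s^{-1}}$. The digitiser is given the sky position but no other source parameter.

*Case II: all sky.* Here the digitiser is given no source parameters. The orbital acceleration is below $6.2\times10^{-3}\,{\rm m\,s^{-2}}$, and the rotational speed of either LIGO site is below $401\,{\rm m\,s^{-1}}$. The line-of-sight velocity thus ranges over at most $1072+802\,{\rm m\,s^{-1}}$. The signal spans at most 352 bins, so we choose $d=704$. To represent the larger template bank we take $c=80$, for which $\lambda_0=101.4$. This gives a one per cent false alarm probability over about $6\times10^{13}$ templates.

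*Case III: sky position withheld.* We return to the injection and threshold of Clearwater et al., but do not barycentre. For their sky position and epoch, the orbital and rotational terms above are reduced by projection factors below 0.5 and 0.58. The signal spans at most 192 bins, so we choose $d=384$.

### 4.2. Sensitivity penalty

Table 1 lists parameters for which equation (5) gives a rate below $R$ and equation (6) gives $\beta_{\rm gate}+\beta_{\mathcal F}\le0.1$ at $\lambda=B^2\lambda_0$. The last term of equation (5) is below $10^{-4}$ for bands of at least 1.06 Hz. The entries involve only chi-squared distributions. They were evaluated from saddle-point and cumulant expansions and rounded upwards.

**Table 1.** Penalties given by Theorem 1. The comparison values are 24 and 6.4 per cent (Clearwater et al. 2024) and 15.5 and 3.3 per cent (equation 1), at one and two bits respectively.

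| Case | $R$ | Quantiser | $\tau$ | $v$ | $q$ | $\beta_{\rm gate}$ | $\beta_{\mathcal F}$ | $B-1$ (per cent) |
|---|---|---|---|---|---|---|---|---|
| I | 1 | scalar | 144 | 0.011 | 0.260 | 0.021 | 0.078 | **2.5** |
| I | 2 | scalar | 134 | 0.007 | 0.497 | 0.007 | 0.093 | **1.0** |
| II | 1 | scalar | 1436 | 0.073 | 0.444 | 0.055 | 0.045 | **8.3** |
| II | 2 | scalar | 1396 | 0.039 | 0.753 | 0.016 | 0.084 | **3.1** |
| II | 1 | ideal | 1428 | 0.075 | 0.508 | 0.045 | 0.055 | **7.0** |
| II | 2 | ideal | 1390 | 0.033 | 0.792 | 0.013 | 0.086 | **2.5** |
| III | 1 | scalar | 776 | 0.163 | 0.579 | 0.056 | 0.044 | **16.3** |
| III | 1 | ideal | 764 | 0.175 | 0.705 | 0.038 | 0.062 | **12.3** |

In case I, the gated one-bit file is more sensitive than an ungated two-bit file made with an ideal vector quantiser. In case II, the one-bit penalty is about half that of equation (1).

Case III combines a wide signal with a low threshold and is the least favourable. At one bit, both quantisers improve on 24 per cent, but only the ideal one improves on equation (1). At two bits we have not found parameters that improve on equation (1) in this case.

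The table applies at any frequency to signals contained in a window. A finite observation leaks a small fraction $\ell$ of the signal energy outside it. Applying Theorem 1 to the truncated template multiplies $B$ by $(1-\ell)^{-1/2}$. For example, a pure tone in the central half of a window has $\ell\lesssim16/(3\pi^2d)$, which adds about 0.4 percentage points in case I.

## 5. The optimal digitiser

We now ask whether any digitiser can do better than one guided by cell energies. We allow unlimited computation, joint encoding of all cells, and a detector that is told the signal exactly.

Put $z=[2\ln(1/\alpha)]^{1/2}$. We fix $R$ and an integer $J$, consider signals that occupy at most $J$ cells, and take the limit

$$d\to\infty,\qquad z\to\infty,\qquad z^2=O(\sqrt d),\qquad\lambda=O(z^2).\tag{8}$$

In this regime the signal energy is at most comparable to the noise fluctuation $\sqrt{2d}$ of a cell energy. The number of cells is arbitrary.

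An *allocation rule* is a map, possibly random, from $(E_1,\dots,E_n)$ to non-negative bit rates $(r_1,\dots,r_n)$. Its rate is the mean of $n^{-1}\sum_jr_j$ in noise. With $\Phi$ the standard normal distribution function, define

$$\Pi=\mathbb E_h\,\Phi\!\left(\Big[\sum_j\lambda_j(1-4^{-r_j})\Big]^{1/2}-z\right).\tag{9}$$

The expectation is taken with the signal present. It depends on $h$ only through the energy profile $(\lambda_j)$.

**Theorem 2.** *The following statements hold uniformly in the limit (8).*

*(a) For every allocation rule of rate at most $R$, there is a digitiser of rate at most $R+o(1)$ with the following property. For every template occupying at most $J$ cells, a noise-weighted $\mathcal F$-statistic has false alarm probability at most $\alpha$ and detects each signal in the template with probability at least $\Pi-o(1)$.*

*(b) For every digitiser of rate $R$, there is an allocation rule of rate at most $R+1/d$ with the following property. Fix any profile on at most $J$ cells, and any tests with false alarm probability at most $\alpha$, which may depend on $h$. The detection probability, averaged over independent uniform directions of the $h_j$, is at most $\Pi+o(1)$.*

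The proof is in Appendix B. The worst signal is detected no more often than the average one. Allocation by cell energy is therefore optimal for any signal class specified by energy profiles alone, including classes whose signals cross cell boundaries.

For single-cell signals the optimisation can be completed. Suppose that $z^2/\sqrt{2d}\to\kappa<\infty$, fix $0<\beta<1$, and put $z_\beta=\Phi^{-1}(1-\beta)$. Let $B_*$ be the infimum of the penalties attainable in the limit at rate $R$.

**Corollary.** *For the class of all signals contained in one cell, $B_*$ is the unique root $B>1$ of*

$$R=\frac12\,\Phi(z_\beta-\kappa B^2)\,\log_2\frac{B^2}{B^2-1}.\tag{10}$$

*For the class of all signals contained in one window, $B_*$ is at least this root. It is at most the root obtained on replacing $\Phi(z_\beta-\kappa B^2)$ by $2\Phi(z_\beta-\kappa B^2/\sqrt2)$.*

*Proof.* The right-hand side of equation (10) decreases continuously and strictly from infinity to zero. Call its root $B_1$, and put $\rho(B)=\frac12\log_2[B^2/(B^2-1)]$. Equation (2) gives $\lambda_0/z^2\to1$. The standardised energy $(E_j-d)/\sqrt{2d}$ therefore tends to $N(0,1)$ in noise, and to $N(\kappa B^2,1)$ when the cell contains a signal with $\lambda=B^2\lambda_0$.

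Let $B>B_1$. Give $\rho(B)+\varepsilon$ bits per sample to cells whose standardised energy exceeds $\kappa B^2-z_\beta-\varepsilon$, and none to the rest. For small $\varepsilon>0$, the limiting rate is below $R$ and the limit of $\Pi$ exceeds $1-\beta$. By Theorem 2(a), $B$ is attainable.

Now suppose that some $B<B_1$ is attainable. Take the rule from Theorem 2(b), and a cell whose mean rate is at most $R+1/d$. Choose $\rho>\rho(B_1)$ with $B^2(1-4^{-\rho})<1$. Outcomes with $r_j\le\rho$ contribute $o(1)$ to $\Pi$. With the signal in this cell, the event $r_j>\rho$ must thus have probability at least $1-\beta-o(1)$.

The likelihood ratio of the energies is an increasing function of $E_j$. By the Neyman–Pearson lemma, the same event has probability at least $\Phi(z_\beta-\kappa B^2)-o(1)$ in noise. Hence

$$R\ge\rho\,\Phi(z_\beta-\kappa B^2)>\rho(B_1)\,\Phi(z_\beta-\kappa B_1^2)=R,$$

a contradiction.

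The window class contains the single-cell class, which gives its lower bound. For the upper bound, use the gate of Section 3.1 as the allocation rule. The signal shifts the standardised window energy by $\kappa B^2/\sqrt2$, and each cell belongs to at most two windows. ∎

The root of equation (10) is always below $B_{\rm RD}$. For $\beta=0.1$, the one- and two-bit penalties are:

| $\kappa$ | One bit (per cent) | Two bits (per cent) |
|---|---|---|
| 0 | 12.8 | 2.4 |
| 1 | 4.8 | 0.5 |
| 2 | 0.14 | $<0.001$ |

At $\kappa=0$ the energies carry no information. The only gain then comes from discarding a fraction $\beta$ of the data, which replaces $R$ by $R/(1-\beta)$ in equation (1). The same effect is known in variable-length distributed testing (Salehkalaibar & Wigger 2020).

For both signal classes, $B_*>1$ at every finite $\kappa$, and $B_*\to1$ as $\kappa\to\infty$ at any positive rate. These limits neglect the width of the detection curve, so Table 1 should be used at practical thresholds.

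## 6. Conclusion

Spending bits on the loudest sub-bands makes few-bit data more sensitive to narrowband signals than minimising distortion does. For the 48-hr directed search of Clearwater et al. (2024), the penalties fall from 24 and 6.4 per cent to at most 2.5 and 1.0 per cent, apart from spectral leakage. Theorem 2 shows that allocation by power cannot be improved asymptotically unless the digitiser knows more about the waveform than its energy profile.

The gain is governed by the ratio of the signal energy to the square root of its time–bandwidth product. It is largest for directed searches, low frequencies and short observations. It is small for year-long coherent searches that are not barycentred. Discarded cells cannot be recovered, so a gated file is a working copy for a given class of searches and does not replace the archive.

We have assumed Gaussian noise with a known spectrum. Errors in the noise floor would change the fraction of cells kept, and instrumental lines would tend to pass the gate. These effects remain to be measured on detector data.

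## Appendix A. Uniform quantisation errors

Choose orthonormal coordinates in the template. The projected error is $Pe=\sum_ke_ka_k$, where $a_k\in\mathbb R^4$ and $\sum_ka_ka_k^{\mathsf T}=I$. In particular, $|a_k|\le1$ and $\sum_k|a_k|^4\le4$.

*False alarms.* The inequality $\sinh t/t\le e^{t^2/6}$ gives $\mathbb Ee^{s\cdot Pe}\le e^{v|s|^2/2}$. For any $\zeta,s\in\mathbb R^4$ we also have

$$\tfrac12|\zeta-Pe|^2\ge s\cdot(\zeta-Pe)-\tfrac12|s|^2 .$$

Taking $s=\zeta/(1+v)$ bounds the noise-only density of $Py$:

$$(2\pi)^{-2}\,\mathbb Ee^{-|\zeta-Pe|^2/2}\le(2\pi)^{-2}e^{-|\zeta|^2/(2+2v)}.$$

The right-hand side is $(1+v)^2$ times the density of $N(0,(1+v)I)$. The false alarm probability is therefore at most $(1+v)^2(1+\hat c/2)e^{-\hat c/2}$.

For $t\ge c$, the logarithmic derivative of $(1+t/2)e^{-t/2}$ is at most $-c/(2c+4)$. Our choice of $\hat c$ thus cancels the factor $(1+v)^2$, leaving at most $\alpha$.

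*False dismissals.* The dismissal probability is $\mathbb E\psi(Pe)$, where $\psi(u)=\Pr[|h+Pw+u|^2\le(1+v)\hat c]$. Differentiating the Gaussian density shows that the fourth derivative of $\psi$ along a vector $a$ is bounded in modulus by

$$\tfrac12|a|^4\,\mathbb E|g^4-6g^2+3|<1.5|a|^4,\qquad g\sim N(0,1).$$

We compare uniform and Gaussian errors by the sign-change argument of Karlin & Novikoff (1963). Their moments agree through order three. The Gaussian density minus the uniform density has the sign pattern $+,-,+,-,+$. If $f''''\ge0$, then $f$ minus its cubic interpolant at the four crossings has the same pattern. The Gaussian mean of $f$ is then at least the uniform mean.

For general $f$, apply this to $t^4\sup|f''''|/24\pm f(t)$. The fourth moments are $3v^2$ and $1.8v^2$, so the two means of $f$ differ by at most $0.05v^2\sup|f''''|$. Replacing the $e_k$ by Gaussian variables one at a time therefore changes $\mathbb E\psi$ by at most

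$$0.075v^2\sum_k|a_k|^4\le0.3v^2 .$$

This completes the proof of Theorem 1.

## Appendix B. Proof of Theorem 2

Throughout, $K=\lceil z^2\rceil$, $\gamma$ is the standard Gaussian law on $\mathbb R^d$, and $P_0$ and $\mathbb E_0$ refer to noise alone.

We use the following fact twice. Uniformly in $A\ge0$, changing $A$ by $o(z)$ and $z$ by $o(1)$ changes $\Phi(\sqrt A-z)$ by $o(1)$. Indeed, both values tend to zero if $A\le z^2/2$, and otherwise $\sqrt A$ changes by $o(1)$.

### B.1. Attaining the limit

Round $1-4^{-r_j}$ down to a multiple $\eta_j$ of $1/K$. This lowers $\sum_j\lambda_j(1-4^{-r_j})$ by $O(1)$. Use equation (3) to store the $\eta_j$ together with

$$y_j=\sqrt{\eta_j}\,x_j+\sqrt{1-\eta_j}\,g_j,$$

where the $g_j\sim\gamma$ are independent. Given $x$ and $\eta_j$, the relative entropy of $y_j$ from $\gamma$ is

$$-\tfrac d2\ln(1-\eta_j)+\tfrac12\eta_j(E_j-d).$$

The levels $\eta_j$ cost at most $\log_2K$ bits per cell. Since $\mathbb E_0|E_j-d|\le\sqrt{2d}$, the rate is at most $R+O(d^{-1/2})$.

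Let $D$ multiply cell $j$ by $\sqrt{\eta_j}$. Define $2\hat{\mathcal F}$ as the squared projection of $y$ onto the image of the template under $D$. There are at most $K^J$ patterns of levels on the template's cells. For each fixed pattern, the statistic in noise is chi-squared with at most four degrees of freedom.

Choose the threshold whose $\chi^2_4$ tail probability is $\alpha K^{-J}$. The union bound gives false alarm probability at most $\alpha$. This threshold is $z^2+O(\ln z)$, so its square root is $z+o(1)$.

With a signal present, let $\zeta_j$ and $\zeta_j'$ be the components of $w_j$ and $g_j$ along $h_j$. If $Dh\ne0$, then

$$(2\hat{\mathcal F})^{1/2}\ge|Dh|+\sum_j\frac{\sqrt{\lambda_j\eta_j}}{|Dh|}\left(\sqrt{\eta_j}\,\zeta_j+\sqrt{1-\eta_j}\,\zeta'_j\right).$$

The sum would be standard normal, conditionally on the levels, if the energies were independent of the $\zeta_j$. In fact

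$$E_j=\lambda_j+\left(2\sqrt{\lambda_j}\,\zeta_j+\zeta_j^2\right)+\chi^2_{d-1},$$

with the last term independent of $\zeta_j$. The $\chi^2_{d-1}$ density is unimodal with maximum $O(d^{-1/2})$. Deleting the bracketed term therefore changes the joint law of the energies and the $\zeta_j$ by $O(z/\sqrt d)$ in total variation, and it makes them independent.

The detection probability is thus at least $\mathbb E_h\Phi(|Dh|-z)-o(1)=\Pi-o(1)$. Outcomes with $Dh=0$ contribute only $\Phi(-z)=o(1)$ to this expression. This proves part (a).

### B.2. A bound on the likelihood ratio

The next lemma bounds the likelihood ratio by that of a Gaussian shift with reduced signal-to-noise ratio. The comparison is in the spirit of Kahane (1985), and the tilted measures are those of stochastic localisation (Eldan 2013).

**Lemma.** *Let $\mu$ be a probability law for $(x_1,\dots,x_J)$, supported on $|x_j|^2\le ud$. Suppose that its marginals obey*

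$$\mu_j\le e^b(1-\eta_j)^{-d/2}\gamma,$$

*where $b\ge0$, $0\le\eta_j\le1$, and $\eta_j=1$ imposes no condition. Let $\nu$ be the law of $H$ with independent $H_j\sim N(0,\sigma_j^2I)$, where $\sigma_j^2\le\lambda_j/d$. Put*

$$Z(H)=\int\exp\Big(H\cdot x-\tfrac12\sum_j\sigma_j^2|x_j|^2\Big)\,d\mu(x).$$

*Then, for $t>0$ and $k>1$,*

$$\mathbb E_\nu(Z-k)_+\le\Phi\big(\sqrt\Lambda-\sqrt{2\ln k}\big)+e^{(u\lambda-t)/2},\qquad \Lambda=u\sum_j\lambda_j\left[\eta_j+\frac{2(b+t)}d\right].$$

*Proof.* Consider any law on $\mathbb R^d$ with mean $m$, mean square norm $ad$, and relative entropy $\mathcal D$ from $\gamma$. The Gaussian maximum-entropy bound gives

$$2\mathcal D/d\ge a-1-\ln(a-|m|^2/d).$$

Since $e^{a-1}\ge a$, it follows that

$$|m|^2\le ad\,(1-e^{-2\mathcal D/d}).\tag{B1}$$

Let $W_s$, $0\le s\le1$, be a Brownian motion with $W_1\sim\nu$. Define

$$L_s(x)=\exp\Big(W_s\cdot x-\tfrac s2\sum_j\sigma_j^2|x_j|^2\Big),\qquad Z_s=\int L_s\,d\mu,\qquad Y_s=\int L_s^2\,d\mu .$$

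Then $Z_s$ is a positive martingale, and $Y_s$ is a submartingale with $\mathbb EY_1\le e^{u\lambda}$. Itô's formula gives $dZ_s=Z_s\,m_s\cdot dW_s$, where $m_s$ is the mean of the tilted law $\mu^s=L_s\mu/Z_s$.

Let $S$ be the first time at which $Y_s=e^tZ_s^2$, or $S=1$ if there is none. For $s\le S$, Jensen's inequality bounds the relative entropy of $\mu^s$ from $\mu$ by $\ln(Y_s/Z_s^2)\le t$. The relative entropy of its $j$th marginal from $\gamma$ is therefore at most $t+b-\frac d2\ln(1-\eta_j)$. Equation (B1) now gives

$$\sum_j\sigma_j^2|m_{s,j}|^2\le u\sum_j\lambda_j\left[1-(1-\eta_j)e^{-2(b+t)/d}\right]\le\Lambda .$$

When $\eta_j=1$, we use $|m_{s,j}|^2\le ud$ directly.

By the time-change theorem for continuous martingales, $Z_S$ is a geometric Brownian motion with unit volatility, stopped no later than time $\Lambda$. Optional stopping for the convex function $(\cdot-k)_+$ yields

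$$\mathbb E(Z_S-k)_+\le\mathbb E\big(e^{\sqrt\Lambda g-\Lambda/2}-k\big)_+\le\Phi\!\left(\frac{\sqrt\Lambda}2-\frac{\ln k}{\sqrt\Lambda}\right)\le\Phi\big(\sqrt\Lambda-\sqrt{2\ln k}\big),$$

where $g\sim N(0,1)$. The last step is the arithmetic–geometric mean inequality.

Paths that stop early contribute at most

$$\mathbb E[Z_1\mathbf 1_{S<1}]=\mathbb E[Z_S\mathbf 1_{S<1}]\le e^{-t/2}(\mathbb EY_S)^{1/2}\le e^{(u\lambda-t)/2}.$$

Adding the two contributions proves the lemma. ∎

### B.3. Arbitrary digitisers

*The allocation rule.* Let $M$ comprise the stored string and the shared random numbers. Define

$$i_j=\log_2\frac{dP_0(x_j\in\cdot\mid M)}{d\gamma}(x_j),\qquad r_j=\frac{\max(i_j,0)}d .$$

The cells are independent and the code is prefix-free, so

$$\sum_j\mathbb E_0i_j=\sum_jI(x_j;M)\le I(x;M)\le ndR .$$

The negative part of $i_j$ has mean at most $\sup_{p>0}(-p\log_2p)<1$. The mean of $n^{-1}\sum_jr_j$ is therefore at most $R+1/d$.

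Take as the allocation rule the conditional law of $(r_j)$ given the energies, under $P_0$. After averaging over signal directions, the likelihood ratio of $x$ depends only on the energies. The same conditional law thus applies with the signal present, and $\Pi$ can be computed from the $r_j$ just defined.

*A Gaussian signal ensemble.* From here on, $j$ runs over the occupied cells. Write $h_j=\sqrt{\lambda_j}\,g_j/|g_j|$ with $g_j\sim\gamma$. Replace the injected signal by $H_j=\sqrt{\lambda_j/d}\,g_j$, while keeping the test designed for $h$. Since $\mathbb E|H-h|^2\le2\lambda/d\to0$, the joint law of $(h,x,M)$ changes by $o(1)$ in total variation. So do the detection probability and $\Pi$.

Call the new joint law $Q$. Write $\phi_H(M)\in[0,1]$ for the test, which satisfies $\mathbb E_0\phi_H(M)\le\alpha$ for every $H$.

Put $\sigma_j^2=\lambda_j/(d+\lambda_j)$. Under $Q$, the conditional law of $H_j$ given $x$ and $M$ is $N(\sigma_j^2x_j,\sigma_j^2I)$. The density of the data relative to $P_0$ is

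$$\mathcal L(x)=\prod_j(1+\lambda_j/d)^{-d/2}e^{\sigma_j^2E_j/2}.$$

Set $u=1+\sqrt{z/d}$, and let $T$ be the event that $E_j\le ud$ in every occupied cell. Chebyshev's inequality and condition (8) give $Q(T)\to1$. Because $\ln(1+\lambda_j/d)\ge\sigma_j^2$, on $T$ we have

$$\mathcal L\le e^a,\qquad a=\lambda(u-1)/2=O(\sqrt z).$$

*Conditioning on the stored data.* Round $1-4^{-r_j}$ up to a multiple $\eta_j$ of $1/K$. For each pattern $\eta$, define

$$p(M,\eta)=\mathbb E_0[\mathcal L\,\mathbf 1_T\,\mathbf 1_{\text{pattern}=\eta}\mid M].$$

Within $T$, the pairs with $p(M,\eta)<e^{-z}$ have total $Q$-probability at most $(K+1)^Je^{-z}=o(1)$.

For any other pair, let $\mu$ be the law of the occupied cells under $Q$, given $M$, $\eta$ and $T$. On this event the definition of $r_j$ gives $2^{i_j}\le(1-\eta_j)^{-d/2}$. Consequently

$$\mu_j\le e^{a+z}(1-\eta_j)^{-d/2}\gamma .$$

The conditional law of $H$ is a mixture over $\mu$ of the Gaussian laws above. Its density relative to $\nu$ is exactly the function $Z$ of the lemma. The conditional detection probability is therefore

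$$\mathbb E_\nu[\phi_H(M)Z]\le k\,\mathbb E_\nu\phi_H(M)+\mathbb E_\nu(Z-k)_+ .\tag{B2}$$

Choose $k=e^{-a}/(\alpha z)$, so that $\sqrt{2\ln k}=z-o(1)$. Averaged under $Q$ on $T$, the first term of equation (B2) is at most $ke^a\alpha=1/z$.

For the second term, apply the lemma with $b=a+z$ and $t=u\lambda+z$. Its remainder is $e^{-z/2}$. Condition (8) gives

$$\Lambda=\sum_j\lambda_j\eta_j+O(\sqrt z)=\sum_j\lambda_j(1-4^{-r_j})+o(z).$$

Averaging equation (B2) shows that the detection probability is at most $\Pi+o(1)$. This proves part (b). ∎

## References

Amiraz, C., Krauthgamer, R., & Nadler, B. 2021, arXiv:2102.03060

Ann, H., Lee, J., & Oh, M. 2026, arXiv:2605.19972

Astone, P., Colla, A., D'Antonio, S., Frasca, S., & Palomba, C. 2014, Phys. Rev. D, 90, 042002

Barnes, L. P., Han, Y., & Özgür, A. 2020, J. Mach. Learn. Res., 21, 236

Clearwater, P., Melatos, A., Nepal, S., & Bailes, M. 2024, arXiv:2410.21540

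Eldan, R. 2013, Geom. Funct. Anal., 23, 532

Gupta, R., & Hero, A. O. 2003, IEEE Trans. Inf. Theory, 49, 1951

Jaranowski, P., Królak, A., & Schutz, B. F. 1998, Phys. Rev. D, 58, 063001

Kahane, J.-P. 1985, Ann. Sci. Math. Québec, 9, 105

Karlin, S., & Novikoff, A. 1963, Pacific J. Math., 13, 1251

Kipnis, A., & Reeves, G. 2021, IEEE Trans. Inf. Theory, 67, 5562 (arXiv:2001.03243)

Li, C. T., & El Gamal, A. 2018, IEEE Trans. Inf. Theory, 64, 6967 (arXiv:1701.02827)

Max, J. 1960, IRE Trans. Inf. Theory, 6, 7

Rago, C., Willett, P., & Bar-Shalom, Y. 1996, IEEE Trans. Aerosp. Electron. Syst., 32, 554

Salehkalaibar, S., & Wigger, M. 2020, arXiv:2005.08610

Schuchman, L. 1964, IEEE Trans. Commun. Technol., 12, 162

Van Vleck, J. H., & Middleton, D. 1966, Proc. IEEE, 54, 2

Weiss, A. 2026, arXiv:2603.23006

Zamir, R., & Feder, M. 1992, IEEE Trans. Inf. Theory, 38, 428

Zandieh, A., Daliri, M., Hadian, M., & Mirrokni, V. 2025, arXiv:2504.19874
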